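\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\def\F{{\mathbb{F}}}
\def\K{{\mathbb{K}}}
\def\E{{\mathbb{E}}}
\def\LL{{\mathbb{L}}}
\def\mult{\mathsf{mult}}
\newcommand{\sop}{\Sigma\Pi\left(\Sigma\Pi\right)^{[s]}}

\begin{document}
\title{Sums of products of polynomials in few variables: multiplicities and fixed-parameter identity testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider polynomials in $N$ variables, over a field of characteristic zero, that can be written as
$$P=\sum_{i=1}^T\prod_{j=1}^d Q_{ij}$$
with each $Q_{ij}$ depending on at most $s$ variables. We place no bound on $d$ or on the degrees of the $Q_{ij}$. We prove the following for every constant $s$.
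\begin{itemize}
\item If $g$ is irreducible and depends on more than $s$ variables, then every nonzero multiple of $g^e$ needs $T\ge(\log e)^{\Omega_s(1)}$. This follows from a bound, independent of all degrees, on the multiplicity of $P$ at any point whose coordinates are $s$-wise algebraically independent.
\item Polynomials of this form and of degree at most $D$ have an explicit hitting set of size $2^{T^{O_s(1)}}\cdot(ND)^{O(s)}$. Thus blackbox identity testing is fixed-parameter tractable in the top fan-in, and runs in polynomial time for $T$ up to a small power of $\log N$. The test of Kumar and Saraf for this model takes quasipolynomial time and needs small individual degree. The Jacobian method gives size $(ND)^{O(sT)}$.
\end{itemize}
We do not obtain polynomial size hitting sets for unbounded top fan-in.
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) asks whether a given arithmetic circuit computes the zero polynomial. In its blackbox form, the task is to construct a \emph{hitting set}: a small set of points such that every nonzero polynomial in a given class is nonzero on one of them. Kabanets and Impagliazzo~\cite{KI04} showed how to build hitting sets from lower bounds, and the lower bounds have improved dramatically. Superpolynomial bounds are known for constant depth circuits~\cite{LST21}, and since November 2026 for general circuits (see~\cite{Raz26} for an account of these results of Anthropic and OpenAI). However, the hitting sets obtained in this way have superpolynomial size. Polynomial size is known for few classes, and has come from arguments specific to each class. A recent example is the class of sums of powers of linear forms~\cite{BLMSSS26}.

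\paragraph{Circuits of bounded top fan-in.}
Much of this work concerns sums of $T$ products, for small $T$. For products of $D$ linear forms in $N$ variables, Saxena and Seshadhri~\cite{SS12} gave hitting sets of size $\mathrm{poly}(N)\cdot D^{O(T)}$. For constant $T$, polynomial size is also known for multilinear depth four circuits~\cite{SV11} and, by recent work of Garg, Oliveira, Sengupta, Shalmon and Shpilka, for products of quadratics (see~\cite{KST26} for an overview). Dutta, Dwivedi and Saxena~\cite{DDS21} obtained quasipolynomial size for factors of any constant degree. In all of these results the exponent grows with $T$, so the size is superpolynomial as soon as $T$ tends to infinity.

\paragraph{The model.}
Kumar and Saraf~\cite{KS15} introduced $\sop$ circuits, which are representations
\begin{equation}\label{eq:model}
P=\sum_{i=1}^T\prod_{j=1}^d Q_{ij}
\end{equation}
in which each $Q_{ij}$ is a polynomial, of any degree, in at most $s$ variables. We call $T$ the top fan-in. Depth three circuits of bottom fan-in $s$ are a special case. Along with a lower bound for the model, they proved the following.

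\begin{thm}[Kumar--Saraf~\cite{KS15}]\label{thm:KS}
In characteristic zero, there are explicit hitting sets of size quasipolynomial in $N$ for polynomials of the form~\eqref{eq:model}, provided that $d\le N^{O(1)}$ and that $s$, $T$ and the individual degree of $P$ are at most $\log^{O(1)}N$.
\end{thm}

Their first open problem was to remove the condition on the individual degree. Two general methods can do this, at a price. For circuits of polynomial size and constant $s$, the results of~\cite{LST21,CKS18} give subexponential hitting sets. The Jacobian method of~\cite{BMS13,ASSS12} gives size $(ND)^{O(sT)}$ for polynomials of degree $D$, as we recall in Lemma~\ref{lem:few}. As far as we know, no polynomial size hitting set has been published for any unbounded function $T$, even for $s=2$.

High degree is a real obstacle here. Even after $P$ has been reduced to $m=sT$ variables, the trivial hitting set has $(D+1)^m$ points. Doing better requires a statement about the model that is meaningful when the number of variables is fixed and the degree grows.

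\subsection{Our results}

\paragraph{Lower bounds.}
Let $\K$ be an extension of a field $\F$. A family of elements of $\K$ is \emph{$s$-wise independent} over $\F$ if every subfamily of size at most $s$ is algebraically independent over $\F$. For example, if $p_0,\dots,p_{s-1}$ are indeterminates, then the elements $\sum_{l<s}p_l a^l$, for distinct integers $a$, are $s$-wise independent in characteristic zero. No nonzero factor $Q_{ij}$ vanishes at a point with such coordinates, but the sum $P$ may. We show that it cannot vanish to high order.

\begin{thm}\label{thm:mult}
Let $\F$ have characteristic zero, and let $P\in\F[X_1,\dots,X_m]$ be a nonzero polynomial with a $\sop$ circuit of top fan-in $T$. If the coordinates of $z\in\K^m$ are $s$-wise independent over $\F$, then the multiplicity of $P$ at $z$ is at most
$$2^{10ms\,(2T)^{2^{s+2}}}.$$
\end{thm}

\begin{cor}\label{cor:lb}
Let $\F$ have characteristic zero, and let $g$ be an irreducible polynomial over $\F$ that depends on more than $s$ variables. If a nonzero multiple of $g^e$ has a $\sop$ circuit of top fan-in $T$, then
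$$\log_2 e\le 10s(s+1)\,(2T)^{2^{s+2}}.$$
\end{cor}

For instance, every nonzero multiple of $(X+Y+Z)^e$ needs $(\log e)^{\Omega(1)}$ products of bivariate polynomials. Both statements fail in characteristic $p$, where $(X+Y+Z)^{p^k}$ is a sum of three monomials.

\paragraph{Blackbox PIT.}
Theorem~\ref{thm:mult} lets us take the top fan-in out of the exponent of $N$ and $D$.

\begin{thm}\label{thm:pit}
For all $N,D,T,s\ge1$ there is a set ${\cal H}\subseteq\mathbb{Z}^N$ with
$$|{\cal H}|\le 2^{(2T)^{2^{s+4}}}\cdot 2N\,(2ND^2+1)^{2s+1}$$
which, over every field of characteristic zero, is a hitting set for the $N$-variate polynomials of degree at most $D$ that have a $\sop$ circuit of top fan-in $T$. The set can be constructed in time polynomial in this bound.
\end{thm}

For constant $s$, $D=N^{O(1)}$ and $T\le\frac12(\log_2 N)^{2^{-s-4}}$, this is a polynomial time algorithm. The set ${\cal H}$ does not depend on $d$ or on the degrees of the factors. The exponent of $D$ is optimal up to a constant factor, since the $s$-variate polynomials alone require $\binom{D+s}{s}$ points.

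\paragraph{What is not proved.}
The natural goal for this model is a polynomial size hitting set for polynomially large $T$, and we fall short of it. We also do not subsume Theorem~\ref{thm:KS}, which allows larger $s$ and any power of $\log N$ for $T$. Our lower bound is only polylogarithmic in the degree, and has no consequence for general circuits.

\paragraph{Organisation of the paper.}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelims} collects preliminaries. Theorem~\ref{thm:mult} and Corollary~\ref{cor:lb} are proved in Section~\ref{sec:lb}, and Theorem~\ref{thm:pit} in Section~\ref{sec:pit}. Section~\ref{sec:open} lists open problems.

\section{Proof overview}\label{sec:overview}

\subsection{Overview of the proof of Theorem~\ref{thm:mult}}
We move from $z$ to a generic point, where the multiplicity is zero, by replacing one coordinate at a time with a new transcendental. We call this \emph{freeing} a variable, and bound the resulting drop in multiplicity in two ways.

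\begin{itemize}
\item Suppose that $z_v$ is transcendental over the coordinates of all variables that share a factor with $X_v$. Then a Wronskian bounds the drop. This is a familiar use of Wronskians (see, for example,~\cite{KPT15}), and it settles the case $s=1$. For $s\ge2$ it does not apply directly, because $X_v$ may share a factor with every other variable.

\item In general, write the $i$th product as $A_iB_i$, where $A_i$ collects the factors that involve $X_v$. We make $T+1$ copies of $X_v$ and eliminate the $T$ quantities $B_i$ from the $T+1$ resulting copies of $P$. The drop is then controlled by the multiplicity of the eliminant $R$, which is a polynomial in the copies of the $A_i$.
\end{itemize}

Every factor that occurs in $R$ spends one of its $s$ variables on a copy of $X_v$, and all these copies sit at the same value $z_v$. We apply the same argument to $R$. After $s$ rounds only $s$ distinct values remain, and these are algebraically independent, so the first bound applies. The degree of the eliminant is exponential, but the number of products in it is only quadratic in the previous number. This is why the final bound is singly exponential in $T$ for each fixed $s$.

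\subsection{Overview of the proof of Theorem~\ref{thm:pit}}
By the Jacobian method, $P$ stays nonzero when all but some $sT$ variables are fixed. We cannot afford to guess these variables. Instead we hash the variables into $(sT)^2$ buckets, and give each bucket one new variable that selects a member of it, as in the generator of Shpilka and Volkovich~\cite{SV15}. The result is a $\sop$ circuit of top fan-in $T$ in $(sT)^2$ variables, of high degree. By Theorem~\ref{thm:mult}, it has bounded multiplicity along a linear space of dimension $s$. It remains to search that space, together with a number of transversal directions that depends only on $s$ and $T$.

\section{Notation and preliminaries}\label{sec:prelims}

All fields have characteristic zero, logarithms are to base two, and $[n]=\{1,\dots,n\}$.

\paragraph{Computational model.}
We need a slight generalisation of~\eqref{eq:model}. A \emph{factor} is a polynomial over $\F$ together with a set of variables, its \emph{scope}, which contains all the variables on which it depends. A \emph{$(K,\Delta)$-expression} for $P$ is a representation
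$$P=\Phi(E_1,\dots,E_K),$$
where $\Phi\in\F[Y_1,\dots,Y_K]$ has degree at most $\Delta$ and each $E_k$ is a possibly empty product of factors. We always take $K\ge1$ and $\Delta\ge2$. A $\sop$ circuit of top fan-in $T$ is a $(T,2)$-expression with scopes of size at most $s$. Two distinct variables are \emph{neighbours} if some scope contains both. We identify the variable $X_v$ with its index $v$.

\paragraph{Multiplicities.}
For a point $z$ with coordinates in an extension $\K$ of $\F$, let $\mult_z(P)$ be the least degree of a monomial of $P(z+X)$. Equivalently, it is the order in $\epsilon$ of $P(z+\epsilon u)$, where $u$ is a vector of indeterminates. We have
$$\mult_z(PP')=\mult_z(P)+\mult_z(P'),\qquad \mult_z(P+P')\ge\min\{\mult_z(P),\mult_z(P')\}.$$
We write $z^{(v)}$ for the point obtained from $z$ by replacing $z_v$ with an element $\omega$ that is transcendental over $\K$. After every variable has been freed in this way, a nonzero polynomial has multiplicity zero.

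\paragraph{Standard facts.}
We use the following without further comment.
\begin{enumerate}
\item Linearly independent univariate polynomials $f_1,\dots,f_r$ have a nonzero Wronskian $\det(f_i^{(l)})_{1\le i\le r,\ 0\le l<r}$.
\item The transcendence degree of a set of polynomials is the rank of its Jacobian matrix.
\item A nonzero polynomial of individual degree at most $n$ is nonzero at some point with coordinates in $\{0,\dots,n\}$.
\end{enumerate}
We also need the effective Nullstellensatz.

\begin{thm}[Koll\'ar~\cite{Kol88}]\label{thm:kollar}
Let $n\ge2$ and $\delta\ge3$. Suppose that $f_1,\dots,f_t$ are polynomials of degree at most $\delta$ in $n$ variables over a field, with no common zero over its algebraic closure. Then $1=\sum_l g_lf_l$ for some polynomials $g_l$ over that field of degree at most $\delta^n$.
\end{thm}

\section{Proof of the lower bound}\label{sec:lb}

In the next two lemmas, $P=\Phi(E_1,\dots,E_K)$ is a $(K,\Delta)$-expression for a nonzero polynomial, $z$ is a point over $\K$, and $v$ is a variable. We write
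$$E_k=A_kB_k,$$
where $A_k$ is the product of the factors of $E_k$ whose scope contains $v$, and $B_k$ is the product of the others. Thus $A_k$ depends only on $v$ and its neighbours, and $B_k$ does not depend on $v$.

\subsection{Freeing a variable that is independent of its neighbours}

\begin{lem}\label{lem:wronskian}
Suppose that $z_v$ is transcendental over $\E=\F(z_w : w\text{ is a neighbour of }v)$. Then
$$\mult_z(P)\le\mult_{z^{(v)}}(P)+\Delta^{2K}.$$
\end{lem}

\begin{proof}
Expanding $\Phi$ gives $P=\sum_{|\alpha|\le\Delta}A^\alpha C_\alpha$, where $A^\alpha=\prod_kA_k^{\alpha_k}$ and $C_\alpha$ does not depend on $v$. There are at most $(\Delta+1)^K\le\Delta^{2K}$ terms.

Substitute $X_w=z_w+\epsilon u_w$ for all $w\ne v$. Let $\E'$ and $\K'$ be obtained by adjoining these $u_w$ to $\E$ and $\K$. Then $z_v$ is transcendental over $\E'$. Each $A^\alpha$ becomes a polynomial in $X_v$ over $\E'[[\epsilon]]$, and $P$ becomes a nonzero polynomial $p(X_v)$ over $\K'[[\epsilon]]$.

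Let ${\cal V}$ be the span of the $A^\alpha$ over $\E'((\epsilon))$, and let $b$ bound their degrees in $X_v$. The elements of ${\cal V}$ with coefficients in $\E'[[\epsilon]]$ form a submodule of $\E'[[\epsilon]]^{b+1}$ with torsion-free quotient, and hence a free direct summand. So ${\cal V}$ has a basis $f_1,\dots,f_r$ over $\E'((\epsilon))$, with $r\le\Delta^{2K}$, whose reductions $\bar f_1,\dots,\bar f_r\in\E'[X_v]$ modulo $\epsilon$ are linearly independent over $\E'$. They are then also linearly independent over $\K'$.

Write $p=\sum_ic_if_i$ with $c_i\in\K'((\epsilon))$, and let $n$ be the least order of a $c_i$. Then
$$p=\epsilon^n\big(\bar f+O(\epsilon)\big),$$
where $\bar f$ is a nonzero $\K'$-linear combination of the $\bar f_i$. Since $\bar f(\omega)\neq0$, we have $\mult_{z^{(v)}}(P)=n$.

The Wronskian of the $\bar f_i$ is a nonzero polynomial over $\E'$, so it does not vanish at $z_v$. Hence $\bar f^{(l)}(z_v)\ne0$ for some $l<r$. The coefficient of $u_v^l$ in $p(z_v+\epsilon u_v)$ is $\epsilon^lp^{(l)}(z_v)/l!$, which has order $n+l$ in $\epsilon$. Therefore $\mult_z(P)\le n+l$.
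\end{proof}

\subsection{Freeing an arbitrary variable}

Introduce $K+1$ copies $X_{v,0},\dots,X_{v,K}$ of $X_v$, and let $A_{k,l}$ be $A_k$ with $X_v$ replaced by $X_{v,l}$. Let $z'$ be the point which gives every copy the value $z_v$ and agrees with $z$ on the variables other than $v$.

\begin{lem}\label{lem:elim}
There is a polynomial $\Psi$ over $\F$, of degree at most $\Delta^{8K^2}$, such that $R=\Psi\big((A_{k,l})_{k,l}\big)$ is nonzero and
$$\mult_z(P)\le\Delta^{4K}\cdot\mult_{z^{(v)}}(P)+\mult_{z'}(R).$$
\end{lem}

\begin{proof}
Let $\LL=\F(X_w:w\ne v)$, and define
$$f(X_v;Y)=\Phi(A_1Y_1,\dots,A_KY_K)\in\LL[X_v][Y_1,\dots,Y_K].$$
Substituting $Y_k=B_k$ in $f$ gives $P$, so $f\neq0$. Let $X_*$ be one more copy of $X_v$, and put
$$f_l=f(X_{v,l};Y),\qquad h=f(X_*;Y).$$
We regard these as polynomials in $Y$, of degree at most $\Delta$, over $\LL^*=\LL(X_{v,0},\dots,X_{v,K},X_*)$. Let $\Omega$ be an algebraic closure of $\LL^*$. The next claim is the dimension argument that underlies the hitting sets of Heintz and Schnorr~\cite{HS80}.

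\begin{claim}\label{clm:zeros}
The polynomial $h$ vanishes at every common zero of $f_0,\dots,f_K$ in $\Omega^K$.
\end{claim}

\begin{proof}
Let $Z$ be the set of $y\in\Omega^K$ for which $f(X_v;y)$ is the zero polynomial in $X_v$. It is a closed set defined over $\LL$, and $h$ vanishes on it. For $0\le l\le K+1$, let $U_l$ be the set of common zeros of $f_0,\dots,f_{l-1}$ outside $Z$. We show that $\dim U_l\le K-l$. This implies that $U_{K+1}$ is empty, which proves the claim.

The case $l=0$ is clear. For $l\le K$, the set $U_l$ is locally closed and is defined over the algebraic closure $\LL_l$ of $\LL(X_{v,0},\dots,X_{v,l-1})$. So each of its irreducible components contains a point $y$ with coordinates in $\LL_l$. Since $y\notin Z$, the polynomial $f(X_v;y)\in\LL_l[X_v]$ is nonzero. As $X_{v,l}$ is transcendental over $\LL_l$, we get $f_l(y)\ne0$. Thus $f_l$ vanishes identically on no component of $U_l$, and $\dim U_{l+1}\le K-l-1$.
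\end{proof}

By the claim, the polynomials $f_0,\dots,f_K$ and $1-Y_0h$ have no common zero. Apply Theorem~\ref{thm:kollar} to them with $n=K+1$ and $\delta=\Delta+1$, and put
$$e=(\Delta+1)^{K+1}\le\Delta^{4K}.$$
Substituting $Y_0=1/h$ and multiplying by $h^e$, we obtain
\begin{equation}\label{eq:nss}
h^e=\sum_{l=0}^Kg_lf_l,\qquad g_l\in\LL^*[Y],\quad\deg g_l\le e(\Delta+1).
\end{equation}

We next control the denominators. View~\eqref{eq:nss} as a consistent linear system for the coefficients of the $g_l$. It has one equation for each monomial in $Y$ of degree at most $e(\Delta+1)+\Delta$, so the number of equations is at most
$$\big(2e(\Delta+1)\big)^K\le\Delta^{K(2K+5)}.$$
Each nonzero entry of its matrix is a coefficient of some $f_l$. Such a coefficient is an element of $\F$ times a monomial of degree at most $\Delta$ in $A_{1,l},\dots,A_{K,l}$.

Let $R$ be a nonzero minor of the matrix of the largest possible order. Then $R$ is a polynomial over $\F$ in the $A_{k,l}$, of degree at most $\Delta^{1+K(2K+5)}\le\Delta^{8K^2}$. By Cramer's rule, the system has a solution whose entries become polynomials in the $X$ variables when multiplied by $R$. Hence
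$$R\,h^e=\sum_{l=0}^K\tilde g_lf_l,$$
where the $\tilde g_l$ are polynomials over $\F$ in $Y$ and in the $X$ variables, copies included. Now substitute $Y_k=B_k$. Displaying only the variable that replaces $X_v$, we get a polynomial identity
$$R\cdot P(X_*)^e=\sum_{l=0}^KG_l\cdot P(X_{v,l}).$$

Take multiplicities at the point that extends $z'$ by $X_*=\omega$. The left side has multiplicity $\mult_{z'}(R)+e\cdot\mult_{z^{(v)}}(P)$. Every term on the right has multiplicity at least $\mult_z(P)$. The lemma follows.
\end{proof}

\subsection{The induction}

The following definition describes what we have after $j$ nested applications of Lemma~\ref{lem:elim}. Fix $m$, $s$ and $T$, and define
$$K_0=T,\qquad\Delta_0=2,\qquad K_{j+1}=2K_j^2,\qquad\Delta_{j+1}=\Delta_j^{8K_j^2}.$$
Put $\Theta=(2T)^{2^s}$ and $M=2^{2\Theta^4}$. In Appendix~\ref{sec:calc} we check that for $0\le j\le s$,
\begin{equation}\label{eq:params}
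K_j+1\le\Theta,\qquad\Delta_j^{4K_j}\le M,\qquad s\,\Theta\,\Delta_j^{2K_j}\le M.
\end{equation}

\begin{define}\label{def:level}
Let $0\le j\le s$. An \emph{instance of level $j$} consists of a $(K_j,\Delta_j)$-expression for a nonzero polynomial $P$, a point $z$, and a partition of the variables into sets $V_1,\dots,V_j,W$, with the following properties.
\begin{enumerate}
\item $|W|\le m$, and $|V_i|\le\Theta$ for each $i$.
\item Every scope has exactly one variable from each $V_i$, and at most $s-j$ variables from $W$.
\item For each $i$, the point $z$ takes a single value $\zeta_i$ on $V_i$.
\item The family $\zeta_1,\dots,\zeta_j,(z_w)_{w\in W}$ is $s$-wise independent over $\F$.
\end{enumerate}
Let $\beta_j$ be the supremum of $\mult_z(P)$ over all instances of level $j$, and let $\beta_{s+1}=0$.
\end{define}

\begin{lem}\label{lem:induction}
For $0\le j\le s$, we have $\beta_j\le M^m\,(M+\beta_{j+1})$.
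\end{lem}

\begin{proof}
Take an instance of level $j$. We first free the variables of $W$, one at a time. Doing so preserves the four properties. We claim that at each step, if $z$ is the current point and $v\in W$ is the variable being freed, then
\begin{equation}\label{eq:step}
\mult_z(P)\le M\cdot\mult_{z^{(v)}}(P)+\beta_{j+1}.
\end{equation}

If $j=s$, then $P$ does not depend on $v$, and~\eqref{eq:step} is trivial. If $j<s$, apply Lemma~\ref{lem:elim}. Since $K_j(K_j+1)\le K_{j+1}$, the polynomial $R$ has a $(K_{j+1},\Delta_{j+1})$-expression. Its factors are factors of $P$ whose scope contains $v$, with $v$ replaced by one of its copies. Let $V_{j+1}$ be the set of the $K_j+1$ copies, let $\zeta_{j+1}=z_v$, and remove $v$ from $W$. Every scope in $R$ now has exactly one variable from each of $V_1,\dots,V_{j+1}$, and at most $s-j-1$ others. The family in the fourth property is unchanged. So $R$ and $z'$ form an instance of level $j+1$, and~\eqref{eq:step} follows from Lemma~\ref{lem:elim} and~\eqref{eq:params}.

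Let $y$ be the point reached when all of $W$ has been freed. We now free the variables of $V_1\cup\dots\cup V_j$, one at a time. A variable $v\in V_i$ has no neighbour in $V_i$. So the value of each of its neighbours is either $\zeta_{i'}$ for some $i'\ne i$, or one of the new transcendentals. Since $j\le s$, the elements $\zeta_1,\dots,\zeta_j$ are algebraically independent, and they remain so together with the new transcendentals. Hence Lemma~\ref{lem:wronskian} applies at every step. There are at most $s\Theta$ steps and the final multiplicity is zero, so
$$\mult_y(P)\le s\,\Theta\,\Delta_j^{2K_j}\le M.$$
Applying~\eqref{eq:step} at most $m$ times, the multiplicity at the original point is at most
$$M^m\cdot M+(1+M+\dots+M^{m-1})\,\beta_{j+1}\le M^m(M+\beta_{j+1}).\qedhere$$
\end{proof}

\subsection{Wrapping up the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The polynomial $P$ and the point $z$ form an instance of level $0$. By Lemma~\ref{lem:induction}, we have $M+\beta_j\le M^{m+1}(M+\beta_{j+1})$ for $0\le j\le s$. Therefore
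$$\beta_0\le M^{(m+1)(s+1)+1}\le M^{5ms}=2^{10ms\Theta^4},$$
and $\Theta^4=(2T)^{2^{s+2}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
Let $X_1,\dots,X_{s+1}$ be variables on which $g$ depends, and let $\F'$ be the field of rational functions in all the other variables. By Gauss's lemma, $g$ is irreducible in $\F'[X_1,\dots,X_{s+1}]$. Let $\K$ be the fraction field of $\F'[X_1,\dots,X_{s+1}]/(g)$, and let $z_a\in\K$ be the image of $X_a$.

An algebraic relation over $\F'$ among $s$ of the $z_a$ would be a nonzero multiple of $g$ that does not depend on one of $X_1,\dots,X_{s+1}$. No such multiple exists, so the $z_a$ are $s$-wise independent over $\F'$. A multiple of $g^e$ has multiplicity at least $e$ at $z$. Now apply Theorem~\ref{thm:mult} over $\F'$, with $m=s+1$.
\end{proof}

\section{Application to polynomial identity testing}\label{sec:pit}

\subsection{Some preliminaries}

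The first lemma is an application of the Jacobian method of Beecken, Mittmann and Saxena~\cite{BMS13} and of Agrawal, Saha, Saptharishi and Saxena~\cite{ASSS12}. Trying all sets $S$, and all values in $\{0,\dots,D\}$ for the variables in $S$, leads to the bound $(ND)^{O(sT)}$ quoted in the introduction.

\begin{lem}\label{lem:few}
Let $P\in\F[X_1,\dots,X_N]$ be a nonzero polynomial of the form~\eqref{eq:model}, and let $z\in\F^N$ be a point at which no $Q_{ij}$ vanishes. Then there is a set $S\subseteq[N]$ with $|S|\le sT$ such that $P$ remains nonzero when we set $X_a=z_a$ for all $a\notin S$.
\end{lem}

\begin{proof}
Let $P_i=\prod_jQ_{ij}$, and let $\rho\le T$ be the transcendence degree of $P_1,\dots,P_T$. If $\rho=0$, then $P$ is a constant and we take $S=\emptyset$. Otherwise, after reordering the $P_i$, there is a set $I$ of $\rho$ variables such that
$$J=\det\left(\frac{\partial_aP_i}{P_i}\right)_{i\in[\rho],\,a\in I}\neq0.$$

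Expand $J$ as a power series in $X-z$. The $(i,a)$ entry of the matrix is $\sum_j\partial_aQ_{ij}/Q_{ij}$, and each monomial of this series involves at most $s-1$ variables other than $X_a$. So each monomial of $J$ involves at most $(s-1)\rho$ variables outside $I$. Choose a monomial with a nonzero coefficient, and let $S$ consist of $I$ and the variables of this monomial. Then $|S|\le s\rho$.

Let $\pi$ be the substitution $X_a=z_a$ for $a\notin S$. It keeps $J$ nonzero and commutes with $\partial_a$ for $a\in I$. So $\pi(P_1),\dots,\pi(P_\rho)$ are algebraically independent. Thus $\pi$ maps the domain $\F[P_1,\dots,P_T]$ onto a domain of the same transcendence degree. A quotient of a finitely generated domain by a nonzero prime ideal has smaller transcendence degree, so $\pi$ is injective on $\F[P_1,\dots,P_T]$. In particular $\pi(P)\ne0$.
\end{proof}

We also use the hash functions of Fredman, Koml\'os and Szemer\'edi~\cite{FKS84}.

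\begin{lem}\label{lem:hash}
Let $q>N$ be a prime, let $S\subseteq[N]$, and let $r\ge\max\{1,|S|^2\}$. Then for some $c\in[q-1]$, the map $h_c(a)=(ca\bmod q)\bmod r$ is injective on $S$.
\end{lem}

\begin{proof}
If distinct $a,a'\in S$ collide, then $c(a-a')$ is congruent modulo $q$ to a nonzero multiple of $r$ between $-q$ and $q$. There are at most $2(q-1)/r$ such multiples, and each determines $c$. Summing over the $\binom{|S|}{2}$ pairs excludes fewer than $q-1$ values of $c$.
\end{proof}

\subsection{Construction of the hitting set}

We fix the following parameters.
\begin{enumerate}
\item $r=(sT)^2$ is the number of buckets.
\item $\mu=2^{10rs(2T)^{2^{s+2}}}$ is the bound of Theorem~\ref{thm:mult} for $r$ variables.
\item $q$ is a prime with $N<q\le2N$, and $h_c:[N]\to\{0,\dots,r-1\}$ is as in Lemma~\ref{lem:hash}.
\item For $a\in[N]$, we put $L_a(W)=\prod_{a'\in[N],\,a'\ne a}(W-a')$.
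\end{enumerate}

\begin{define}\label{def:H}
For $c\in[q-1]$ and $u=(u_0,\dots,u_{r-1})\in\{0,\dots,\mu\}^r$, define a polynomial map ${\cal G}_{c,u}$ in the $2s+1$ variables $p_0,\dots,p_{s-1},p'_0,\dots,p'_{s-1},t$ as follows. Put
$$w_b=\sum_{l<s}p'_l\,b^l+t\,u_b\qquad(0\le b<r),$$
and let the $a$th coordinate of ${\cal G}_{c,u}$, for $a\in[N]$, be
$$\sum_{l<s}p_l\,a^l+w_{h_c(a)}^{ND}\cdot L_a\big(w_{h_c(a)}\big).$$
The set ${\cal H}$ is the union, over all $c$ and $u$, of the images of $\{0,\dots,2ND^2\}^{2s+1}$ under ${\cal G}_{c,u}$.
\end{define}

Clearly $|{\cal H}|\le(\mu+1)^r\cdot2N\,(2ND^2+1)^{2s+1}$. In Appendix~\ref{sec:calc} we check that
\begin{equation}\label{eq:size}
\log\big((\mu+1)^r\big)\le(2T)^{2^{s+4}},
\end{equation}
which gives the size stated in Theorem~\ref{thm:pit}. Each point has integer coordinates and can be computed in time polynomial in $N$, $D$, $r$ and $\log\mu$. This gives the stated running time.

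\subsection{Correctness of the construction}

The next lemma completes the proof of Theorem~\ref{thm:pit}.

\begin{lem}
Let $P\in\F[X_1,\dots,X_N]$ be a nonzero polynomial of degree at most $D$ and of the form~\eqref{eq:model}. Then $P$ is nonzero at some point of ${\cal H}$.
\end{lem}

\begin{proof}
Discarding products that are zero, we may assume that every $Q_{ij}$ is nonzero. Let $\F_1=\F(p_0,\dots,p_{s-1})$ and $z_a=\sum_{l<s}p_la^l$. Any $s$ of the $z_a$ are linearly independent linear forms, so no $Q_{ij}$ vanishes at $z$. Apply Lemma~\ref{lem:few} over $\F_1$ to get a set $S$, and use Lemma~\ref{lem:hash} to choose $c$ such that $h=h_c$ is injective on $S$.

Introduce variables $Y_b,W_b$ for $0\le b<r$. Let $P'(Y,W)$ be obtained from $P$ by the substitution
$$X_a=z_a+Y_{h(a)}\,L_a(W_{h(a)}).$$
We claim that $P'\ne0$. For each $a\in S$, set $W_{h(a)}=a$ and $Y_{h(a)}=(X_a-z_a)/L_a(a)$, and set all other $Y_b$ to zero. This turns $P'$ into the restriction of $P$ in Lemma~\ref{lem:few}, which is nonzero.

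The degree of $P'$ in each $W_b$ is less than $ND$. So the substitution $Y_b=W_b^{ND}$ sends distinct monomials of $P'$ to distinct monomials, and gives a nonzero polynomial $P''\in\F_1[W_0,\dots,W_{r-1}]$. In passing from $P$ to $P''$, each $X_a$ was replaced by a polynomial in a single variable. Hence $P''$ has a $\sop$ circuit over $\F_1$ of top fan-in at most $T$.

The elements $y_b=\sum_{l<s}p'_lb^l$ are $s$-wise independent over $\F_1$. By Theorem~\ref{thm:mult}, the multiplicity $n=\mult_y(P'')$ is at most $\mu$. The coefficient of $t^n$ in $P''(y+tU)$ is a nonzero polynomial of degree $n$ in $U$, so it is nonzero at some $u\in\{0,\dots,\mu\}^r$. For this $u$,
$$P\circ{\cal G}_{c,u}=P''(y+tu)\neq0.$$
This is a polynomial over $\F$ in $2s+1$ variables, of degree at most $D(ND+N-1)\le2ND^2$. It is therefore nonzero at some point of $\{0,\dots,2ND^2\}^{2s+1}$.
\end{proof}

\section{Open problems}\label{sec:open}
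\begin{enumerate}
\item Is the multiplicity in Theorem~\ref{thm:mult} bounded by a polynomial in $m$ and $T$, for each fixed $s$? The binomial theorem writes $(X+Y+Z)^e$ with $e+1$ products of bivariate polynomials, so there is an exponential gap.
\item Are there explicit polynomial size hitting sets for $s=2$ and every polylogarithmic top fan-in? For polynomial top fan-in? By interpolation, the latter would give explicit polynomials of degree $D$ in constantly many variables that need top fan-in $D^{\Omega(1)}$.
\item Is identity testing for sums of $T$ products of arbitrary linear forms fixed-parameter tractable in $T$ in characteristic zero? Our induction ends because a factor has only $s$ variables to spend, so it does not cover this case.
\end{enumerate}

\begin{thebibliography}{BLMSSS26}

\bibitem[ASSS12]{ASSS12}
M.~Agrawal, C.~Saha, R.~Saptharishi, and N.~Saxena.
Jacobian hits circuits: hitting-sets, lower bounds for depth-$D$ occur-$k$ formulas and depth-3 transcendence degree-$k$ circuits. In \emph{STOC}, 2012.

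\bibitem[BLMSSS26]{BLMSSS26}
S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri, and A.~K.~Sinhababu.
Hitting sets from derivations: Waring rank and noncommutative ABPs. arXiv:2609.34436, 2026.

\bibitem[BMS13]{BMS13}
M.~Beecken, J.~Mittmann, and N.~Saxena.
Algebraic independence and blackbox identity testing. \emph{Information and Computation}, 222:2--19, 2013.

\bibitem[CKS18]{CKS18}
C.-N.~Chou, M.~Kumar, and N.~Solomon.
Hardness vs randomness for bounded depth arithmetic circuits. In \emph{CCC}, 2018.

\bibitem[DDS21]{DDS21}
P.~Dutta, P.~Dwivedi, and N.~Saxena.
Deterministic identity testing paradigms for bounded top-fanin depth-4 circuits. In \emph{CCC}, 2021.

\bibitem[FKS84]{FKS84}
M.~L.~Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time. \emph{Journal of the ACM}, 31(3):538--544, 1984.

\bibitem[HS80]{HS80}
J.~Heintz and C.-P.~Schnorr.
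Testing polynomials which are easy to compute. In \emph{STOC}, 1980.

\bibitem[KI04]{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Computational Complexity}, 13:1--46, 2004.

\bibitem[Kol88]{Kol88}
J.~Koll\'ar.
Sharp effective Nullstellensatz. \emph{Journal of the AMS}, 1(4):963--975, 1988.

\bibitem[KPT15]{KPT15}
P.~Koiran, N.~Portier, and S.~Tavenas.
A Wronskian approach to the real $\tau$-conjecture. \emph{Journal of Symbolic Computation}, 68:195--214, 2015.

\bibitem[KS15]{KS15}
M.~Kumar and S.~Saraf.
Sums of products of polynomials in few variables: lower bounds and polynomial identity testing. arXiv preprint, April 2015.

\bibitem[KST26]{KST26}
N.~Kaplan, A.~Shpilka, and Y.~Tal.
PIT and reconstruction for sums of powers. arXiv:2611.07106, 2026.

\bibitem[LST21]{LST21}
N.~Limaye, S.~Srinivasan, and S.~Tavenas.
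Superpolynomial lower bounds against low-depth algebraic circuits. In \emph{FOCS}, 2021.

\bibitem[Raz26]{Raz26}
R.~Raz.
Exponential lower bounds for non-commutative circuits. arXiv:2612.06725, 2026.

\bibitem[SS12]{SS12}
N.~Saxena and C.~Seshadhri.
Blackbox identity testing for bounded top-fanin depth-3 circuits: the field doesn't matter. \emph{SIAM Journal on Computing}, 41(5):1285--1298, 2012.

\bibitem[SV11]{SV11}
S.~Saraf and I.~Volkovich.
Black-box identity testing of depth-4 multilinear circuits. In \emph{STOC}, 2011.

\bibitem[SV15]{SV15}
A.~Shpilka and I.~Volkovich.
Read-once polynomial identity testing. \emph{Computational Complexity}, 24:477--532, 2015.

\end{thebibliography}

\appendix
\section{Calculations}\label{sec:calc}

We first prove~\eqref{eq:params}. Let $0\le j\le s$. The recursion for $K_j$ reads $2K_{j+1}=(2K_j)^2$, so
$$K_j+1\le2K_j=(2T)^{2^j}\le\Theta.$$
The recursion for $\Delta_j$ reads $\log\Delta_{j+1}=2\,(2T)^{2^{j+1}}\log\Delta_j$. Since $\log\Delta_0=1$ and $2^s\le\Theta$, we get
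$$\log\Delta_j=2^j\,(2T)^{2^{j+1}-2}\le\Theta^3.$$
Hence $\Delta_j^{2K_j}\le2^{\Theta^4}$, and so $\Delta_j^{4K_j}\le M$. Finally $s\Theta\le\Theta^2\le2^{\Theta^4}$, which gives the third inequality.

For~\eqref{eq:size}, recall that $r=(sT)^2$ and $\log\mu=10rs\Theta^4$. Thus
$$r\log(\mu+1)\le11r^2s\,\Theta^4=11s^5\cdot T^4\cdot\Theta^4.$$
We have $11s^5\le2^{2^{s+2}}\le\Theta^4$ and $T^4\le\Theta^4$. So the right side is at most $\Theta^{12}\le\Theta^{16}=(2T)^{2^{s+4}}$.

\end{document}
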